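# A SHORT PROOF THAT AN INFECTION SPREADS LINEARLY IN A MOVING POPULATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place i.i.d. Poisson numbers of healthy particles ($A$-particles) on the sites of $\mathbb Z^d$ and add finitely many infected ones ($B$-particles). All particles perform continuous-time simple random walks, and an $A$-particle becomes a $B$-particle upon meeting one. Kesten and Sidoravicius proved that, when both types have the same jump rate, the region visited by $B$-particles up to time $t$ eventually lies between two cubes of size proportional to $t$. Their lower bound rests on a long renormalization argument. We give a short proof for every dimension and every density. It uses no induction over scales and no decoupling inequality, and it improves their polynomial error bounds to stretched exponential ones. The infection is relayed toward a given site, each time by the shortest step that works. Since a failed step is replaced by a longer one, failures lie far apart in space. They then involve almost disjoint sets of particles, and a union bound shows that they are rare.

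**1. Introduction.** At time $0$ the numbers of $A$-particles at the sites of $\mathbb Z^d$ are i.i.d. Poisson variables of mean $\mu>0$. We add $N_B$ particles of type $B$ at nonrandom sites, where $0<N_B<\infty$. Particles of type $A$ and $B$ perform independent simple random walks with jump rates $D_A$ and $D_B$, respectively. Whenever an $A$-particle shares a site with a $B$-particle, also at time $0$, it takes on type $B$ forever. Put

$$\widetilde B(t)=\{x\in\mathbb Z^d:\text{ some $B$-particle is at $x$ at some time }s\le t\},$$

$$B(t)=\widetilde B(t)+[-\tfrac12,\tfrac12]^d,\qquad \mathcal C(r)=[-r,r]^d,\qquad \beta=\frac1{4d+30}.$$

We prove the three theorems of Kesten and Sidoravicius [9], in slightly stronger forms. The first needs no relation between the jump rates.

THEOREM 1. *Let $D_A,D_B\ge0$. There is a constant $C_1<\infty$ such that for all large $t$*

$$E\{\text{number of particles which at some time $s\le t$ have type $B$ and lie outside }\mathcal C(C_1t)\}\le 2N_Be^{-t}.\tag{1.1}$$

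*In particular, almost surely $B(t)\subset\mathcal C(2C_1t)$ for all large $t$.*

The main result is the matching lower bound.

THEOREM 2. *Let $D_A=D_B>0$. There is a constant $C_2>0$ such that for all large $t$*

$$P\{\mathcal C(C_2t)\not\subset B(t)\}\le\exp[-t^\beta].\tag{1.2}$$

*In particular, almost surely $\mathcal C(\frac12C_2t)\subset B(t)$ for all large $t$.*

The last theorem says that no healthy particles are left far behind the front.

THEOREM 3. *Let $D_A=D_B>0$. For all large $t$,*

$$P\{\text{some site of $\widetilde B(t-\sqrt t)$ holds an $A$-particle at time }t\}\le\exp[-t^\beta],\tag{1.3}$$

*and hence*

$$P\{\mathcal C(C_2t/2)\text{ holds an $A$-particle at time }t\}\le2\exp[-(t/2)^\beta].\tag{1.4}$$

REMARK 1. In [9] the bounds in (1.2)–(1.4) are of order $t^{-K}$ for arbitrary $K$, and the delay in (1.3) is $C_3[t\log t]^{1/2}$ rather than $\sqrt t$. As in [9], $C_1$ and $C_2$ do not depend on the added $B$-particles, although the meaning of "large $t$" does. We have not optimized $\beta$.

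The proof of Theorem 2 in [9] shows, by a recursion over scales, that every space–time path with not too many jumps spends little time in regions of low density. The result led to the shape theorem of [10]. Later proofs of positive speed, for this model and its relatives, also use renormalization. Gracar and Stauffer [7] use a Lipschitz surface in space–time, which they construct by a multiscale argument in [6]. The papers [1, 2, 3] combine a recursion over scales with a decoupling inequality in which the density is slightly changed. Dauvergne and Sly [5] settled the harder case $D_A\ne D_B$, about which our lower bound says nothing. They use a multiscale analysis of a competition model for $d\ge2$, and a separate argument for $d=1$.

*Some heuristics.* An infected particle meets at least order $\sqrt L$ other particles in $L$ units of time. After $L^2$ units of time these have spread over a distance $L$ in all directions. So the infection can make a step of length about $L$ and duration $L^2$ in any prescribed direction, except with probability $\exp[-K\sqrt L]$. The difficulty is that failures are strongly correlated in time, because a hole in the cloud of particles fills up slowly.

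We therefore never try the same step twice at the same place. If the step of size $L$ fails, we use size $2L$ instead, or $4L$, and so on. Whichever step succeeds takes us at least $2L$ closer to our goal. If progress up to time $t$ is too slow, then for some $L$ there are at least $t/L^3$ failures of size $L$. These are spread over a distance of at least about $t/L^2$, so they advance at a positive speed. Diffusing particles cannot keep up with this speed, and a suitable subsequence of the failures is nearly independent. Each of its members costs a factor $\exp[-K\sqrt L]$ in probability, while the number of choices for its position is only a power of $L$. Several values of $L$ occur in this argument, but each is handled by itself, with one union bound.

Several ingredients have precedents. Counting genealogical paths for Theorem 1, and steering the infection toward a site or a particle, come from [9]. Lemma 3 is a version of the collision estimates in Section 5 of [7]. Independence is obtained in [5] by using only particles that have not been seen before. The one-dimensional argument of [5], which uses blocks of varying size, is the closest earlier work known to us. The near independence of regions that are far apart on the diffusive scale is called lateral decoupling in [8]. Treating each dyadic size by its own union bound is familiar from greedy lattice animals [4, 13]. Our contribution is the observation that the failures of the relay automatically contain a well separated subsequence (Lemma 5 and Proposition 7). This is what replaces the renormalization.

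Section 2 constructs the process, and Sections 3, 4 and 5 prove Theorems 1, 2 and 3. From the literature we use only textbook facts about Poisson processes [11] and about a single random walk [12].

**2. Construction of the process.** We write $\|x\|$ for the maximum norm. The constants $K_i\in(0,\infty)$ depend only on $d,\mu,D_A,D_B$. All paths are right-continuous step functions.

As in [9], a particle is a pair of walks $\rho=(w,v)$. Under the law $P_y$, the walk $w$ has rate $D_A$ and starts at $y$, and the walk $v$ has rate $D_B$ and starts at the origin. They are independent if $D_A\ne D_B$, and $v=w-y$ if $D_A=D_B$. The original particles form a Poisson process $\Pi$ with intensity

$$\nu=\mu\sum_{y\in\mathbb Z^d}P_y .$$

The added particles are independent pairs, with the laws $P_y$ given by their starting sites. A particle follows $w$ until its switching time $\theta$. From then on it has type $B$ and follows $w(\theta)+v(\cdot)-v(\theta)$. The added particles, and the points of $\Pi$ that start at their sites, are called *seeds*. They have $\theta=0$.

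We have $\nu\{w(u)=y\}=\mu$ for all $u$ and $y$, and $\nu$ is invariant under shifts in space and time. Let $\gamma$ be a fixed path. Call $u>0$ an *encounter* of $w$ with $\gamma$ if $w(u)=\gamma(u)$ and $w(u-)\ne\gamma(u-)$. Under $\nu$, jumps onto a given site occur at rate $\mu D_A$, and each jump of $\gamma$ lands on mass $\mu$. So for $h\ge0$

$$\int\nu(d\rho)\sum_{\text{encounters }u\le t}h(u)=\mu D_A\int_0^th(u)\,du+\mu\sum_{\text{jump times $u\le t$ of }\gamma}h(u).\tag{2.1}$$

Taking $\gamma$ constant shows that almost surely each site is visited by only finitely many of the paths $w$ in any bounded time interval.

Now put $\tau_0=0$. Given the finitely many $B$-particles at time $\tau_n$, let $\tau_{n+1}$ be the first later time at which one of them shares a site with one of the remaining particles. All remaining particles for which this happens get $\theta=\tau_{n+1}$. By the preceding paragraph there are finitely many of them, and $\tau_{n+1}>\tau_n$. It remains to check that $\tau_n\to\infty$.

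A *chain* on $[0,t]$ consists of distinct particles $\rho_i=(w_i,v_i)$, $0\le i\le k$, and times $0=s_0<\dots<s_k\le s_{k+1}=t$, subject to the following conditions. The particle $\rho_0$ is a seed, and $\rho_1,\dots,\rho_k$ belong to $\Pi$. If $\zeta$ is the path that starts at $w_0(0)$ and has the increments of $v_i$ on $[s_i,s_{i+1}]$, then $s_i$ is an encounter of $w_i$ with $\zeta$ for $1\le i\le k$. We write $J$ for the number of jumps of $\zeta$.

PROPOSITION 1. *Let $\alpha=(e-1)D_B$ and $\lambda=\mu(D_A+eD_B)$. Then*

$$E\sum_{\text{chains on }[0,t]}e^{J}\le(1+\mu)N_B\,e^{(\alpha+\lambda)t}.\tag{2.2}$$

PROOF. We use the Mecke equation ([11], Chapter 4): if a nonnegative function is summed over all ordered $n$-tuples of distinct points of $\Pi$, the expectation is its integral with respect to $\nu^{\otimes n}$. Thus the members of a chain may be integrated independently. The seeds have total mass at most $(1+\mu)N_B$.

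For a given starting site, let $g_k(t)$ be the integral of $\sum e^J$ over chains on $[0,t]$ with $k+1$ members. Let $J(u)$ be the number of jumps of $v_0$ up to time $u$. Then $Ee^{J(u)}=e^{\alpha u}$, so $g_0(t)=e^{\alpha t}$.

For $k\ge1$, condition on $v_0$ and decompose according to $s_1=u$. The encounters are stopping times for $\rho_1$. Hence integration over the later increments of $v_1$, and over $\rho_2,\dots,\rho_k$, gives the factor $g_{k-1}(t-u)$. Apply (2.1) with $h(u)=e^{J(u)}g_{k-1}(t-u)$, and then average over $v_0$. Its jumps occur at rate $D_B$, and each multiplies $e^{J(u)}$ by $e$. This gives

$$g_k(t)=\lambda\int_0^te^{\alpha u}g_{k-1}(t-u)\,du .$$

Therefore $g_k(t)=e^{\alpha t}(\lambda t)^k/k!$. Sum over $k$. $\square$

A particle that switches at $\tau_n>0$ has, at that time, an encounter with a particle that switched earlier. By induction on $n$, every particle with $\theta\le t$ is thus the last member of a chain on $[0,t]$ whose path $\zeta$ gives its position during $[\theta,t]$. By (2.2) there are almost surely finitely many such particles. Hence $\tau_n\to\infty$, and the process is defined for all times.

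**3. The linear upper bound.**

PROOF OF THEOREM 1. Let $r_0$ be the largest norm of the starting site of an added particle. Each particle counted in (1.1) is the last member of a chain with $J\ge C_1t-r_0$. Take $C_1=\alpha+\lambda+2$. By (2.2), the expected number of such chains is at most $(1+\mu)N_Be^{r_0-2t}$, which gives (1.1). The last assertion follows from the Borel–Cantelli lemma along integer times, since $B(t)$ increases with $t$. $\square$

**4. The linear lower bound for equal jump rates.** From now on $D_A=D_B=D>0$. A particle then follows $w$ whatever its type, and we identify it with $w$. Let $\mathcal F_s$ be the $\sigma$-field generated by all paths up to time $s$. The types at time $s$ are $\mathcal F_s$-measurable.

Let $S$ be a simple random walk of rate $D$ started at the origin. We need three standard estimates. The first is the exponential maximal inequality, and the other two follow from the local central limit theorem (see [12]):

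$$P\Big\{\sup_{u\le T}\|S_u\|\ge r\Big\}\le2d\exp[-K_1\min(r,r^2/T)],\qquad r,T>0,\tag{4.1}$$

$$P\{S_u=y\}\le K_2u^{-1/2},\qquad u>0,\ y\in\mathbb Z^d,\tag{4.2}$$

$$P\{S_u=y\}\ge K_3L^{-d},\qquad L\ge1,\ \tfrac12L^2\le u\le2L^2,\ y\in\mathcal C(3L)\cap\mathbb Z^d.\tag{4.3}$$

A *point* is a pair $(x,s)$ with $x\in\mathbb Z^d$ and $s$ a nonnegative integer. It is *infected* if there is a $B$-particle at $x$ at time $s$. In that case all particles there have type $B$. For an integer $L\ge2$ and $\varepsilon\in\{-1,1\}^d$ put

$$Q_L(\varepsilon)=\{y\in\mathbb Z^d: L\le\varepsilon_iy_i\le2L\text{ for }1\le i\le d\}.$$

We call $(x,s)$ *$L$-good* if for every $\varepsilon$ there is a particle $w$ such that

(i) $\|w(s)-x\|\le2L$;

(ii) at some time in $[s,s+L]$, $w$ shares a site with a particle that was at $x$ at time $s$;

(iii) $w(s+L^2)\in x+Q_L(\varepsilon)$.

We call $(x,s)$ *$L$-bad* if $x$ is occupied at time $s$ and $(x,s)$ is not $L$-good. This property does not refer to types. It is determined by the paths during $[s,s+L^2]$ of the particles that satisfy (i).

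LEMMA 2. *Let $(x,s)$ be infected and not $L$-bad, and let $z\in\mathbb Z^d$. Then there is an infected point $(x',s+L^2)$ with*

$$\|x'-x\|\le2L\le L^2,\qquad\|x'-z\|\le\max(\|x-z\|-L,\,2L).\tag{4.4}$$

PROOF. Choose $\varepsilon$ with $\varepsilon_i(z_i-x_i)\ge0$ for all $i$. Take $w$ as in (i)–(iii), and put $x'=w(s+L^2)$. By (ii), $w$ has type $B$ at time $s+L^2$. For (4.4), note that $|\delta-a|\le\max(\delta-L,2L)$ whenever $\delta\ge0$ and $L\le a\le2L$. $\square$

The next lemma shows that there are many candidates for $w$.

LEMMA 3. *There is a constant $K_4$ such that for all large $L$, all $\varepsilon$ and all paths $\gamma:[0,L]\to\mathcal C(L)\cap\mathbb Z^d$,*

$$\nu\{w:\ w(0)\in\mathcal C(2L),\ w(u)=\gamma(u)\text{ for some }u\le L,\ w(L^2)\in Q_L(\varepsilon)\}\ge K_4\sqrt L.\tag{4.5}$$

PROOF. Let $\sigma$ be the first time at which $w$ and $\gamma$ agree, and let $\Gamma=\{w(0)\in\mathcal C(2L),\,\sigma\le L\}$. Let $I(w)$ be the amount of time in $[0,L]$ during which they agree. For $u\le L$ and large $L$, (4.1) gives

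$$\nu\{w(0)\in\mathcal C(2L),\,w(u)=\gamma(u)\}=\mu P\{\gamma(u)-S_u\in\mathcal C(2L)\}\ge\mu P\{\|S_u\|\le L\}\ge\mu/2 .$$

Integrate this over $u$, and then use the strong Markov property at $\sigma$ together with (4.2):

$$\frac{\mu L}2\le\int_\Gamma I\,d\nu\le\nu(\Gamma)\int_0^LK_2u^{-1/2}\,du=2K_2\sqrt L\,\nu(\Gamma).$$

On $\Gamma$ we have $L^2/2\le L^2-\sigma\le L^2$. Moreover $Q_L(\varepsilon)$ has at least $L^d$ sites, all within distance $3L$ of $w(\sigma)$. By (4.3), the conditional probability that $w(L^2)\in Q_L(\varepsilon)$, given the path up to $\sigma$, is at least $K_3$. So we may take $K_4=\mu K_3/(4K_2)$. $\square$

A sequence of points $(x_1,s_1),\dots,(x_m,s_m)$ is *$L$-separated* if for all $a<b$

$$s_b-s_a\ge L^2\qquad\text{and}\qquad\|x_b-x_a\|\ge(b-a)L^3+\frac{s_b-s_a}{L^2}.\tag{4.6}$$

A single point is always $L$-separated.

LEMMA 4. *There is a constant $K_5$ such that for all large $L$, all $m\ge1$ and every nonrandom $L$-separated sequence of length $m$,*

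$$P\{(x_a,s_a)\text{ is $L$-bad for }1\le a\le m\}\le\exp[-K_5m\sqrt L].$$

*The required size of $L$ depends only on $d,\mu,D$.*

PROOF. Let $W_a=\{w:\|w(s_a)-x_a\|\le2L\}$. We first show that these sets of paths hardly overlap. Let $a<b$ and $r=\|x_b-x_a\|$. For $L\ge3$, a path in $W_a\cap W_b$ moves a distance at least $r-4L\ge r/2$ in time $s_b-s_a\le L^2r$. Also $r\ge(b-a)L^3$. So by (4.1), for large $L$,

$$\sum_{a<b}\nu(W_a\cap W_b)\le\mu(4L+1)^d\sum_{n\ge1}2d\exp[-K_1nL/4]\le1\qquad\text{for each }b.\tag{4.7}$$

Fix $b$ and put

$$U=\{w:w(s_b)=x_b\}\cup\bigcup_{a<b}W_a .$$

Then $\nu(U\cap W_b)\le\mu+1$. Let $\mathcal G$ be the $\sigma$-field generated by the paths, up to time $s_b$, of the added particles and of the points of $\Pi$ in $U$. For $a<b$ the event that $(x_a,s_a)$ is $L$-bad belongs to $\mathcal G$, because $s_a+L^2\le s_b$. So does the event that $x_b$ is occupied at time $s_b$.

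On the latter event, use $\mathcal G$ to select one particle at $(x_b,s_b)$, and write $x_b+\gamma(u)$ for its position at time $s_b+u$. Membership in $U$ depends only on the path up to time $s_b$, so given $\mathcal G$ the path $\gamma$ is a copy of $S$. The points of $\Pi$ outside the nonrandom set $U$ form a Poisson process which is independent of $\mathcal G$ and $\gamma$.

Suppose that $\gamma$ stays in $\mathcal C(L)$ during $[0,L]$. By Lemma 3, shifted to $(x_b,s_b)$, for each $\varepsilon$ the paths outside $U$ that satisfy (i)–(iii) at $(x_b,s_b)$ by meeting the selected particle have mass at least $K_4\sqrt L-\mu-1$. If $(x_b,s_b)$ is $L$-bad, then one of these $2^d$ sets contains no point of $\Pi$. Hence, by (4.1),

$$P\{(x_b,s_b)\text{ is $L$-bad}\mid\mathcal G\}\le2de^{-K_1L}+2^d\exp[\mu+1-K_4\sqrt L]\le\exp[-K_5\sqrt L]$$

for $K_5=K_4/2$ and large $L$. Apply this for $b=m,m-1,\dots,1$. $\square$

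Separated sequences will be supplied by the following deterministic lemma.

LEMMA 5. *Let $L\ge2$ and $M\ge t/L^3$. Let $(y_1,u_1),\dots,(y_M,u_M)$ be points with $u_i\le t$ such that for $i<k$*

$$u_k-u_i\ge L^2,\qquad\|y_k-y_i\|\ge2L(k-i).$$

*Then they contain an $L$-separated subsequence of length $m(L):=\lfloor t/(2L^5)\rfloor$.*

PROOF. Put $f(i)=i-u_i/(2L^3)$. Then $f(1)\le1$, $f(i+1)\le f(i)+1$ and $f(M)\ge t/(2L^3)$. For $1\le a\le m(L)$ let $i_a$ be the first index at which $f\ge aL^2$. Then $aL^2\le f(i_a)<aL^2+1$, and the $i_a$ are strictly increasing. For $a<b$ we get $f(i_b)-f(i_a)\ge(b-a)L^2/2$, that is,

$$2L(i_b-i_a)\ge(b-a)L^3+\frac{u_{i_b}-u_{i_a}}{L^2}.$$

The left side is at most $\|y_{i_b}-y_{i_a}\|$, so (4.6) holds. $\square$

We now fix the parameters. Let $L_0\ge16$ be a power of $2$ such that, for all $L\ge L_0$, Lemma 4 applies and

$$(14L^5)^{d+1}\exp[-K_5\sqrt L]\le e^{-1}.\tag{4.8}$$

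Let $x_0$ be the starting site of one of the added particles. Let $t$ be large, and let

$$\ell=\text{the largest power of $2$ not exceeding }t^{1/(2d+14)}.$$

By a *size* we mean a power of $2$ in $[L_0,\ell]$. An event depending on $t$ is *negligible* if its probability is at most $\exp[-K\sqrt\ell]$ for some $K>0$ and all large $t$. A finite union of negligible events is negligible. A negligible event has probability at most $\exp[-(2t)^\beta]$ for large $t$. Consider the following two events.

$H_1$: No point $(x,s)$ with $\|x\|\le t^2$ and $s\le2t$ is $\ell$-bad.

$H_2$: There is no size $L$ for which there exists an $L$-separated sequence of $m=m(L)$ points $(x_a,s_a)$, all $L$-bad, such that (with $s_0=0$)

$$s_m\le t,\qquad\|x_a-x_{a-1}\|\le s_a-s_{a-1}\quad\text{for }1\le a\le m.\tag{4.9}$$

LEMMA 6. *The complements of $H_1$ and $H_2$ are negligible.*

PROOF. For $H_1$, use Lemma 4 with $m=1$ and sum over polynomially many points.

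For $H_2$, fix a size $L$ and note that $m\ge t/(4L^5)\ge\ell/4$ for large $t$. The times $s_a$ can be chosen in at most $(e(t+1)/m)^m\le(14L^5)^m$ ways. Given the times, (4.9) and the arithmetic–geometric mean inequality bound the number of choices for the sites by

$$\prod_{a=1}^m[2(s_a-s_{a-1})+1]^d\le(2t/m+1)^{dm}\le(14L^5)^{dm}.$$

By Lemma 4 and (4.8), the probability that some such $L$-separated sequence consists of $L$-bad points is at most $e^{-m}\le e^{-\ell/4}$. There are fewer than $\ell$ sizes. $\square$

We can now run the relay. The argument is deterministic.

PROPOSITION 7. *Let $t$ be large and let $H_1\cap H_2$ occur. Then for every site $z$ with $\|z-x_0\|\le t/(2L_0)$ there is an infected point $(x,s)$ with $s\le t$ and $\|x-z\|\le3\ell$.*

PROOF. Suppose that this fails for some $z$. We construct infected points $(X_j,T_j)$, starting from $(X_0,T_0)=(x_0,0)$. As long as $T_j\le t$, let $L_j$ be the smallest size $L$ for which $(X_j,T_j)$ is not $L$-bad. Let $(X_{j+1},T_{j+1})$, with $T_{j+1}=T_j+L_j^2$, be the point given by Lemma 2. By the first part of (4.4),

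$$\|X_j-X_i\|\le T_j-T_i\qquad\text{for }i\le j.\tag{4.10}$$

In particular $\|X_j\|\le t^2$ while $T_j\le t$, so that $H_1$ guarantees that $L_j$ exists. By assumption $\|X_j-z\|>3\ell\ge3L_j$, so the second part of (4.4) gives

$$\|X_{j+1}-z\|\le\|X_j-z\|-L_j.\tag{4.11}$$

When the construction stops we have $\sum L_j^2>t$, whereas $\sum L_j\le t/(2L_0)$ by (4.11). The steps of size $L_0$ therefore take total time at most $t/2$, and the larger steps take more than $t/2$. It follows that for some size $L$ there are at least $t/L^3$ steps with $L_j=2L$. Indeed, otherwise the larger steps would take total time at most

$$\sum_{\text{sizes }L}4L^2\,\frac t{L^3}\le\frac{8t}{L_0}\le\frac t2 .$$

List the starting points of the steps with $L_j=2L$ in order, as $(y_i,u_i)$. They are all $L$-bad, by the minimality of $L_j$. They satisfy $u_i\le t$ and $u_{i+1}-u_i\ge4L^2$. By (4.11), for $i<k$,

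$$\|y_k-y_i\|\ge\|y_i-z\|-\|y_k-z\|\ge2L(k-i).$$

Lemma 5 now yields an $L$-separated subsequence of length $m(L)$. It satisfies (4.9) because of (4.10). This contradicts $H_2$. $\square$

It remains to pass from coming close to a site to hitting it. For this we use steps of size $\ell$ only. Let $H_1$ occur, let $(x,s)$ be infected with $\|x\|\le t^2/2$, and let $y\in\mathbb Z^d$. Applying Lemma 2 $k$ times shows that, whenever $s+k\ell^2\le2t$,

$$\text{at time $s+k\ell^2$ some $B$-particle is within distance }\max(\|x-y\|-k\ell,\,2\ell)\text{ of }y.\tag{4.12}$$

(All points used are within distance $2t$ of $x$, so $H_1$ applies to them.)

Put $N=\ell^{d+1}$, and note that $(N+1)\ell^2=o(\sqrt t)$. A *target* is either a site or a particle. A target *escapes from time $s$* if, at each of the times $s+k\ell^2$ with $0\le k\le N$, its distance to the nearest $B$-particle lies in $[1,3\ell]$. Define a third event.

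$H_3$: For every integer $s\in[0,t]$, no target that lies in $\mathcal C(t^2)$ at time $s$ escapes from time $s$.

LEMMA 8. *The complement of $H_3$ is negligible.*

PROOF. Fix $s$, condition on $\mathcal F_s$ and fix a target. Suppose that at time $s+k\ell^2$ the nearest $B$-particle is at a distance in $[1,3\ell]$ from it. Given $\mathcal F_{s+k\ell^2}$, the difference of their positions changes over the next $\ell^2$ units of time by a copy of $S_{\ell^2}$ if the target is a site, and of $S_{2\ell^2}$ if it is a particle. By (4.3) they coincide at time $s+(k+1)\ell^2$ with conditional probability at least $K_3\ell^{-d}$.

So the target escapes with conditional probability at most $(1-K_3\ell^{-d})^N\le e^{-K_3\ell}$. The expected number of pairs consisting of a time $s$ and a target in $\mathcal C(t^2)$ is at most $(t+1)[(1+\mu)(2t^2+1)^d+N_B]$. $\square$

PROOF OF THEOREM 2. Let $H_1\cap H_2\cap H_3$ occur, and let $z$ be a site with $\|z-x_0\|\le t/(2L_0)$. Take $(x,s)$ from Proposition 7. By (4.12) with $y=z$, there is a $B$-particle within distance $3\ell$ of $z$ at each of the times $s+k\ell^2\le2t$, $0\le k\le N$. Since $z$ does not escape, $z\in\widetilde B(2t)$.

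Thus, for large $t$, we have $\mathcal C(t/(3L_0))\subset B(2t)$ outside a negligible event. This is (1.2) at time $2t$, with $C_2=1/(6L_0)$. The almost sure statement follows from the Borel–Cantelli lemma along integer times. $\square$

**5. Proof of Theorem 3.** We keep the notation of Section 4 and introduce two more events.

$H_4$: All $B$-particles stay in $\mathcal C(C_1t)$ up to time $t$.

$H_5$: For each $r\in\{0,1,\dots,\lfloor t\rfloor\}\cup\{t\}$, every particle that lies in $\mathcal C(C_1t)$ at time $r$ stays within distance $t^{1/3}$ of its position at time $r$ throughout $[\max(r-\sqrt t,0),r]$.

The complement of $H_4$ is negligible by Theorem 1. By translation invariance, time reversal and (4.1), the complement of $H_5$ has probability at most

$$(t+2)\,[\mu(2C_1t+1)^d+N_B]\,2d\exp[-K_1t^{1/6}],$$

so it is negligible too. For (1.3) it therefore suffices to show that, for large $t$, the event in (1.3) cannot occur on $H_1\cap H_3\cap H_4\cap H_5$.

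Suppose that it does. Then some $A$-particle $\phi$ is at a site $z$ at time $t$, and some $B$-particle was at $z$ at a time $u\le t-\sqrt t$. Let $s=\lceil u\rceil$, and let $x$ be the position of that $B$-particle at time $s$. By $H_4$, both $x$ and $z$ lie in $\mathcal C(C_1t)$. By $H_5$, we have $\|x-z\|\le t^{1/3}$, and $\phi$ stays within distance $t^{1/3}$ of $z$ during $[t-\sqrt t,t]$.

Put $n=\lfloor(t-s)/\ell^2\rfloor$ and consider the integers $k$ with $n-N\le k\le n$. Since $(N+1)\ell^2=o(\sqrt t)$ and $\ell\le t^{1/16}$, for large $t$ we have

$$s+k\ell^2\in[t-\sqrt t,\,t]\qquad\text{and}\qquad k\ell\ge\frac{\sqrt t}{2\ell}\ge2t^{1/3}.$$

For each such $k$ apply (4.12), taking for $y$ the position of $\phi$ at time $s+k\ell^2$. As $\|x-y\|\le2t^{1/3}$, there is a $B$-particle within distance $2\ell$ of $\phi$ at that time. This distance is not $0$, because $\phi$ still has type $A$. Hence $\phi$ escapes from time $s+(n-N)\ell^2$, at which time it lies in $\mathcal C(t^2)$. This contradicts $H_3$ and proves (1.3).

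Finally, by (1.2) at time $t/2$, all sites of $\mathcal C(C_2t/2)$ belong to $\widetilde B(t/2)\subset\widetilde B(t-\sqrt t)$, except with probability $\exp[-(t/2)^\beta]$. Together with (1.3) this gives (1.4). $\square$
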